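\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of orthogonal contact for a one-phase Bernoulli problem with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravina and Leoni studied symmetric local minimizers of a one-phase Bernoulli problem near a point where periodic and Dirichlet conditions meet. They proved that if the free boundary reaches this point, then the gradient is bounded nearby and the contact angle is $\pi/2$. We give short proofs of both results, using only the interior theory of Alt and Caffarelli. The gradient bound is obtained without any symmetry assumption.
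\end{abstract}

\section{Introduction}

The variational study of the one-phase Bernoulli problem goes back to Alt and Caffarelli \cite{AC} and the functional
\[
\int_\Omega \left(|\nabla u|^2+\chi_{\{u>0\}}Q^2\right)d\bm{x}.
\]
Its local minimizers are Lipschitz continuous in the interior. In the plane, their free boundaries are analytic wherever $Q$ is analytic and positive. Contact with a smooth Dirichlet boundary on which $u$ vanishes is tangential, as shown by Karakhanyan, Kenig, and Shahgholian \cite{KKS}, and of class $C^{1,1/2}$, as shown by Chang-Lara and Savin \cite{CS}. Gravina and Leoni \cite{GL} treated contact at an endpoint of the Dirichlet boundary, a question that arises in the variational approach to periodic water waves of \cite{AL} and \cite{GL18}.

We recall their setting. Given $m,h,\ga,\la>0$, let
\[
\Omega:=\left(-\tfrac{\la}{2},\tfrac{\la}{2}\right)\times(0,\infty),\qquad
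Q(x,y):=\sqrt{(h-y)_+},\qquad
u_0(x,y):=m\left(1-\frac{y}{\ga}\right)_+ .
\]
Let $\K_\ga$ be the class of functions in $H^1_{\rm loc}(\RR^2_+)$ that are $\la$-periodic in $x$, equal $m$ on $\{y=0\}$, and vanish on
\[
\Sigma:=\left(\tfrac{\la}{2}+\la\mathbb{Z}\right)\times[\ga,\infty),
\]
in the sense of traces. We write
\[
\J_h(u;A):=\int_A\left(|\nabla u|^2+\chi_{\{u>0\}}Q^2\right)d\bm{x},\qquad \J_h(u):=\J_h(u;\Omega).
\]

\begin{definition}
A function $u\in\K_\ga$ of finite energy is a \emph{local minimizer} if, for some $\e_0>0$, the inequality $\J_h(u)\le\J_h(w)$ holds whenever $w\in\K_\ga$ and
\begin{equation}\label{close}
\|\nabla(u-w)\|_{L^2(\Omega)}+\|\chi_{\{u>0\}}-\chi_{\{w>0\}}\|_{L^1(\Omega)}\le\e_0 .
\end{equation}
It is \emph{symmetric} if each function $u(\cdot,y)$ is even and is nondecreasing in $(-\la/2,0)$.
\end{definition}

The first result is Theorem 1.2 in \cite{GL}, with the symmetry hypothesis removed.

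\begin{thm}\label{bgl}
Let $\ga<h$ and $\bm{x}_0:=(-\la/2,\ga)$. If $u\in\K_\ga$ is a local minimizer and
\begin{equation}\label{acc}
\bm{x}_0\in\overline{\partial\{u>0\}\cap\Omega},
\end{equation}
then $u$ is Lipschitz continuous near $\bm{x}_0$.
\end{thm}

The second is the main theorem of \cite{GL}, Theorem 1.3 there. Set $\Omega^-:=\Omega\cap\{x<0\}$ and
\[
g(y):=\inf\{x\in(-\la/2,0):u(x,y)>0\},\qquad y>0,
\]
with $g(y):=0$ if the set is empty.

\begin{thm}\label{main}
In addition to the assumptions of Theorem \ref{bgl}, let $u$ be symmetric. Then the free boundary has a horizontal tangent at $\bm{x}_0$. More precisely, either $u=u_0$ and the free boundary is the line $\{y=\ga\}$, or the following hold:
\begin{itemize}
\item[$(i)$] $\partial\{u>0\}\cap\Omega^-=\{(x,y)\in\Omega^-:x=g(y)\}$, the function $g$ is continuous, and $g(\ga)=-\la/2$;
\item[$(ii)$] $u>0$ in $\RR\times(\ga-\delta,\ga)$ for some $\delta>0$, so the free boundary approaches $\bm{x}_0$ only from above;
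\item[$(iii)$] $\displaystyle\lim_{y\to\ga^+}\frac{g(y)-g(\ga)}{y-\ga}=\infty$.
\end{itemize}
\end{thm}

\begin{rmk}
This wording differs from that of \cite{GL} in two places, and both changes are necessary. First, the limit is written there as $y\to\ga$. It must be taken along the free boundary, since $(i)$ and $(ii)$ give $g(y)=g(\ga)$ for $\ga-\delta<y<\ga$.

Second, $u_0$ may satisfy the hypotheses, and its free boundary is not a graph over the $y$-axis. Indeed, the energy of a competitor on almost every vertical line is at least $\inf_{k>0}\{m^2/k+\int_0^k(h-y)_+\,dy\}$. For $m=2$ and $h=5$ the infimum is attained at $k=1$, so $u_0$ is a global minimizer when $\ga=1$.
\end{rmk}

The only earlier proof known to us is the one in \cite{GL}. There the gradient bound comes from a case analysis with Harnack chains and the boundary Harnack principle. The boundary monotonicity formula of \cite{W04} is then extended to $\bm{x}_0$ by domain variations, whose error terms along $\Sigma$ are controlled by the regularity theorem of \cite{CS}. Finally, the contact angle is found from the minimality of blow-up limits and the convergence of the rescaled free boundaries.

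We also argue by blow-up, but need none of these ingredients. We regard $\bm{x}_0$ as the tip of a slit in the domain of the periodic function $u$ and use three observations.
\begin{itemize}
\item Interior estimates give $|\nabla u|\le C+2u/\dist(\cdot,\Sigma)$. On half-circles below the tip this is a linear differential inequality, which yields linear growth. One quadratic barrier handles the region above the tip.
\item The slit is a cone, so the one-homogeneous extension of $u$ from a circle about the tip is admissible. Comparing energies shows that blow-up limits are homogeneous, with no information on how the free boundary meets $\Sigma$.
\item The slope of the blow-up limit is irrelevant. Once the limit is known to vanish in the upper half-plane, nondegeneracy in a single interior disk gives the angle.
\end{itemize}

The comparison with homogeneous extensions is due to Weiss \cite{W99}. See also Chapter 9 in \cite{V}, and \cite{ACL} for its use at the vertex of a cone. From \cite{GL} we keep the use of \eqref{acc} to bound $u$ on the horizontal ray through $\bm{x}_0$, the list of even homogeneous profiles, and the use of analyticity to exclude horizontal segments. The barrier is of the kind used in Section 3.4 of \cite{GT}.

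\subsection{Plan of the paper}
Section \ref{back} states the interior results that we quote. Section \ref{graph} proves the graph property and is independent of the analysis at the tip. Theorem \ref{bgl} is proved in Section \ref{lip}. We identify the blow-up limits in Section \ref{blow} and deduce Theorem \ref{main} in Section \ref{end}.

\section{Background results}\label{back}

Throughout, $\ga<h$ and $u$ is a local minimizer. We first note that $u$ is minimal under arbitrary changes on small sets.

\begin{lem}\label{small}
There is $\eta>0$ such that $\J_h(u)\le\J_h(w)$ for all $w\in\K_\ga$ with $|\Omega\cap\{w\ne u\}|\le\eta$.
\end{lem}

\begin{proof}
Let $A:=\Omega\cap\{w\neq u\}$. If $\J_h(w)<\J_h(u)$, then $\J_h(w;A)<\J_h(u;A)$. The left-hand side of \eqref{close} is therefore at most $2\J_h(u;A)^{1/2}+|A|$. For small $\eta$ this is less than $\e_0$, a contradiction.
\end{proof}

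Fix $0<R<\min\{\ga,h-\ga,\la/2\}$ with $\pi R^2\le\eta$. By periodicity, in every disk of radius at most $R$ in $\RR^2_+$, the function $u$ minimizes the energy among functions that have the same boundary values and vanish on $\Sigma$. In disks that avoid $\Sigma$ there is no constraint, and the interior theory applies.

\begin{thm}[Alt and Caffarelli]\label{AC}
There are constants $C,c>0$ such that the following hold, where $B=B_r(\bm{x})$ is any open disk in $\RR^2_+\setminus\Sigma$ with $r\le R$:
\begin{itemize}
\item[$(i)$] $0\le u\le m$, and in $\RR^2_+\setminus\Sigma$ the function $u$ is locally Lipschitz, subharmonic, and harmonic where it is positive;
\item[$(ii)$] if $u$ has a zero in $B$, then $u(\bm{x})\le Cr\sup_BQ$;
\item[$(iii)$] if $\bm{x}\in\overline{\{u>0\}}$, then $\sup_Bu\ge cr\inf_BQ$;
\item[$(iv)$] in $\Omega\cap\{y<h\}$ the free boundary is locally an analytic arc. On one side of it $u$ is positive and smooth up to the arc, with inner normal derivative $Q$.
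\end{itemize}
\end{thm}

In \cite{AC}, see Lemmas 2.2--2.4 and Corollary 3.3 for $(i)$, Lemma 3.2 (combined with subharmonicity) for $(ii)$, Lemma 3.4 for $(iii)$, and Theorems 8.3 and 8.4 for $(iv)$. The proofs of $(i)$ and $(ii)$ use no positive lower bound on $Q$; see also \cite{AL} for the present weight. We need $(iv)$ only for the graph property.

\section{The free boundary of a symmetric minimizer}\label{graph}

\begin{prop}\label{gprop}
If $u\ne u_0$ is symmetric and satisfies \eqref{acc}, then statement $(i)$ of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
\textbf{Step 1:} In $\Omega^-$ we have $u(x,y)>0$ if and only if $x>g(y)$. Hence $g$ is upper semicontinuous, and the points of its graph in $\Omega^-$ belong to the free boundary. It suffices to show that there is no point
\begin{equation}\label{bad}
(a,k)\in\partial\{u>0\}\cap\Omega^-\quad\text{with}\quad a<g(k).
\end{equation}
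Indeed, the free boundary and the graph then coincide in $\Omega^-$. Moreover, $g$ is continuous, because $\liminf_{y\to k}g(y)<a<g(k)$ would imply \eqref{bad}. Finally, \eqref{acc} gives $g(\ga)=-\la/2$.

Suppose that \eqref{bad} holds. By monotonicity in $x$, the whole segment $I:=(a,g(k))\times\{k\}$ lies in the free boundary.

\smallskip\noindent
\textbf{Step 2:} Let $k<h$. By Theorem \ref{AC} $(iv)$ and uniqueness for the Cauchy problem, $u$ equals one of the affine functions $L=\pm\sqrt{h-k}\,(k-y)$ in a component of $\Omega\cap\{u>0\}$ adjacent to $I$. This component is open and relatively closed in the connected set $\Omega\cap\{L>0\}$, so the two coincide. Since $u$ is bounded, the sign is $+$. Thus $u=L$ for $y\le k$.

Multiplying $u$ by $1-\e$ in $\{y>k\}$ gives a competitor with the same positivity set, so local minimality forces $\nabla u=0$ there. Hence $u=L_+=m(1-y/k)_+$. By \eqref{acc} we have $k=\ga$, which contradicts $u\neq u_0$.

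\smallskip\noindent
\textbf{Step 3:} Let $k\ge h$. (This case has no bearing on the contact angle. It is not considered in \cite{GL}, where $g$ is defined only on $(0,h)$. We use a standard local energy argument; see \cite{ADS}.)

By Theorem \ref{AC} $(ii)$, the zero set of $u$ is open in $\Omega\cap\{y>h\}$, so $u$ is either positive or identically zero there. Hence $k=h$. The same estimate gives $u(x,h\pm r)=O(r^{3/2})$ for $(x,h)\in I$. By Hopf's lemma, $u$ cannot be positive throughout an upper or lower half-disk centered on $I$. It follows that $u=0$ for $y\ge h$. By monotonicity it also follows that, for fixed $b\in(a,g(h))$, there are heights $k'<h$ arbitrarily close to $h$ with $u(b,k')=0$.

For such $k'$ and for $a<x\le b$, set
\[
P_x:=(-\la/2,x)\times(k',h),\qquad e(x):=\J_h(u;P_x),\qquad \ell:=|\{y\in(k',h):u(x,y)>0\}|.
\]
Both $e(x)$ and $\ell$ are positive by \eqref{bad}. If $k'$ is close to $h$, then $|P_b|\le\eta$, $\ell<a+\la/2$, and $u$ vanishes on the left, top, and bottom sides of $P_x$. We may therefore compare $u$ in $P_x$ with $(\xi,y)\mapsto(1-(x-\xi)/\ell)_+\,u(x,y)$. For a.e.\ $x$ this gives
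\[
e(x)\le\ell e'(x)+\frac1\ell\int_{k'}^hu(x,y)^2\,dy\le2\ell e'(x),
\]
since $u(x,y)^2\le\ell e'(x)$ by the Cauchy--Schwarz inequality. Also,
\[
e'(x)\ge\int_{k'}^h\chi_{\{u>0\}}(x,y)(h-y)\,dy\ge\frac{\ell^2}{2}.
\]
Thus $e\le(2e')^{3/2}$, that is, $(e^{1/3})'\ge1/6$ a.e.\ in $(a,b)$. We obtain $b-a\le6e(b)^{1/3}$, which is impossible because $e(b)\to0$ as $k'\to h$.
\end{proof}

\section{Proof of Theorem \ref{bgl}}\label{lip}

From now on we center the coordinates at $\bm{x}_0$. For $\bm{z}=(s,t)$ in $B_R:=B_R(\bm{0})$, let
\[
v(\bm{z}):=u(\bm{x}_0+\bm{z}),\qquad S:=\{0\}\times[0,\infty),\qquad D(\bm{z}):=\dist(\bm{z},S).
\]
Note that $D=|\bm{z}|$ for $t\le0$ and $D=|s|$ for $t\ge0$. Put $C_0:=C\sqrt h$, with $C$ as in Theorem \ref{AC}.

\begin{proof}[Proof of Theorem \ref{bgl}]
\textbf{Step 1:} We claim that
\begin{equation}\label{grad}
|\nabla v|\le2C_0+\frac{2v}{D}\qquad\text{in }\{v>0\}\cap B_{R/2}\setminus S.
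\end{equation}
Let $d:=\min\{D(\bm{z}),\dist(\bm{z},\{v=0\})\}$. As $v$ is positive and harmonic in $B_d(\bm{z})$, we have $|\nabla v(\bm{z})|\le2v(\bm{z})/d$. If $d=D(\bm{z})$, the claim follows. Otherwise, Theorem \ref{AC} $(ii)$ with $r\searrow d$ gives $v(\bm{z})\le C_0d$, and the claim follows again.

Since $v\in H^1(B_R)$ and $\nabla v=0$ a.e.\ in $\{v=0\}$, it remains to bound $v/D$ near the origin.

\smallskip\noindent
\textbf{Step 2:} Consider first the region $t\le0$. By \eqref{acc}, $v$ has zeros $(s_n,t_n)\to\bm{0}$ with $s_n>0$. Fix $0<r<R/2$. For large $n$, the disk $B_r((r,t_n))$ avoids $S$ and contains $(s_n,t_n)$, so $v(r,t_n)\le C_0r$. In the limit, $v(r,0)\le C_0r$.

By \eqref{grad}, the Lipschitz function $F(\theta):=v(r\cos\theta,r\sin\theta)+C_0r$ satisfies $|F'|\le2F$ a.e.\ in $[-\pi,0]$. Since $F(0)\le2C_0r$, we get
\begin{equation}\label{lower}
v(\bm{z})\le C_1|\bm{z}|\qquad\text{in }B_{R/2}\cap\{t\le0\},\qquad C_1:=2e^{2\pi}C_0.
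\end{equation}

\smallskip\noindent
\textbf{Step 3:} For the region $t>0$, let $\rho:=R/6$ and $0<\tau<\rho$. The harmonic polynomial
\[
p(s,t):=C_1s+\frac{m}{\rho^2}\left((t-\tau)^2+s(2\rho-s)\right)
\]
dominates $v$ on the boundary of $(0,\rho)\times(0,2\rho)$. Indeed, $v$ has zero trace on the left side, \eqref{lower} applies on the bottom, and $p\ge m$ on the other two sides. Since $v$ is subharmonic, the weak maximum principle gives
\[
v(s,\tau)\le p(s,\tau)\le\left(C_1+\frac{2m}{\rho}\right)s,\qquad0<s<\rho.
\]
The same argument applies to $v(-s,t)$. Hence $v/D$ is bounded in $B_\rho\setminus S$, and $v$ is Lipschitz continuous in $B_\rho$, with $v(\bm{0})=0$.
\end{proof}

\section{Blow-up limits}\label{blow}

We work under the assumptions of Theorem \ref{main}. By Theorem \ref{bgl}, every sequence $r_n\to0^+$ has a subsequence along which
\[
v_n(\bm{z}):=\frac{v(r_n\bm{z})}{r_n}
\]
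converges, locally uniformly and weakly in $H^1_{\rm loc}(\RR^2)$, to a Lipschitz function $w\ge0$. We call $w$ a \emph{blow-up limit}. It vanishes on $S$ and is harmonic in $\{w>0\}$. It is even in $s$, because $u$ is even and periodic. Since $Q(\bm{x}_0)>0$, Theorem \ref{AC} $(iii)$ shows that, for any fixed $\bm{z}=(s,t)$ with $s\ge1$,
\begin{equation}\label{nondeg}
\bm{z}\in\overline{\{v_n>0\}}\ \text{ for all large }n\quad\Longrightarrow\quad w\not\equiv0\ \text{ in }B_{1/2}(\bm{z}).
\end{equation}

The next estimate takes the place of the boundary monotonicity formula.

\begin{lem}\label{radial}
Write $v=r\varphi(r,\theta)$ in polar coordinates. Then $\int_{B_\rho}(\partial_r\varphi)^2\,d\bm{z}<\infty$.
\end{lem}

\begin{proof}
Let $E(r):=\J_h(u;B_r(\bm{x}_0))$ and $q:=h-\ga$, so that $|Q^2-q|\le r$ on $\overline{B_r(\bm{x}_0)}$. For fixed $r<\rho$, the Lipschitz function $|\bm{z}|\varphi(r,\theta)$ agrees with $v$ on $\partial B_r$ and vanishes on $S$. By minimality,
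\[
E(r)\le\frac{r^2}{2}\int_0^{2\pi}\left(\varphi^2+(\partial_\theta\varphi)^2+(q+r)\chi_{\{\varphi>0\}}\right)d\theta .
\]
On the other hand, for a.e.\ $r$,
\[
E'(r)\ge r\int_0^{2\pi}\left((\varphi+r\partial_r\varphi)^2+(\partial_\theta\varphi)^2+(q-r)\chi_{\{\varphi>0\}}\right)d\theta .
\]
Combining the two inequalities, we find
\[
\left(\frac{E}{r^2}\right)'=\frac{E'}{r^2}-\frac{2E}{r^3}\ge\int_0^{2\pi}r(\partial_r\varphi)^2\,d\theta+\frac{d}{dr}\int_0^{2\pi}\varphi^2\,d\theta-4\pi .
\]
Both $E/r^2$ and $\varphi$ are bounded, by Theorem \ref{bgl}. Integrating over $(\e,\rho)$ and letting $\e\to0^+$ proves the lemma.
\end{proof}

\begin{prop}\label{class}
Every blow-up limit has the form $w(s,t)=\alpha(-t)_+$ with $\alpha>0$.
\end{prop}

\begin{proof}
\textbf{Step 1:} By \eqref{acc} and monotonicity in $x$, we have $(r,0)\in\overline{\{v>0\}}$ for every small $r>0$. Thus $w\not\equiv0$, by \eqref{nondeg} with $\bm{z}=(1,0)$. For every $M>0$, Lemma \ref{radial} gives
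\[
\int_{B_M}\left(\partial_r\frac{v_n}{|\bm{z}|}\right)^2d\bm{z}=\int_{B_{Mr_n}}(\partial_r\varphi)^2\,d\bm{z}\to0 .
\]
Hence $w=rf(\theta)$, where $f(\pi/2)=0$ and $f''+f=0$ in $\{f>0\}$. Each component of $\{w>0\}$ is therefore a half-plane, disjoint from $S$, on which $w$ is linear. Its mirror image under $s\mapsto-s$ is also a component, so the two are equal or disjoint. This leaves only $w=\alpha(-t)_+$ and $w=\alpha|s|$, with $\alpha>0$.

\smallskip\noindent
\textbf{Step 2:} Suppose that $w=\alpha|s|$. Take $0\le\zeta\in C_c^\infty(\{t<0\})$ with $\zeta(0,-1)>0$, and let $\e>0$. For large $n$, comparing $v_n$ with $v_n+\e\zeta$ in the rescaled energy gives
\[
0\le2\e\int\nabla v_n\cdot\nabla\zeta\,d\bm{z}+\e^2\int|\nabla\zeta|^2\,d\bm{z}+h\,|\{v_n=0\}\cap\operatorname{supp}\zeta| .
\]
The last term tends to zero, because $v_n\to w$ and $w>0$ a.e. Let $n\to\infty$, divide by $2\e$, and let $\e\to0^+$. We obtain the contradiction
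\[
0\le\int\nabla w\cdot\nabla\zeta\,d\bm{z}=-2\alpha\int_{\RR}\zeta(0,t)\,dt<0. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $u\ne u_0$. Statement $(i)$ is Proposition \ref{gprop}.

If $v(0,-r_n)=0$ along a sequence $r_n\to0^+$, then some blow-up limit vanishes at $(0,-1)$, contrary to Proposition \ref{class}. So $u(-\la/2,y)>0$ for all $y<\ga$ close to $\ga$. Since this value is the minimum of $u(\cdot,y)$, statement $(ii)$ follows.

Finally, fix $M\ge1$. If $v(Mr_n,r_n)>0$ along a sequence $r_n\to0^+$, then by \eqref{nondeg} some blow-up limit is not identically zero in $B_{1/2}((M,1))$. This again contradicts Proposition \ref{class}. Hence $v(Mt,t)=0$ for all small $t>0$, which means that
\[
g(\ga+t)\ge-\frac{\la}{2}+Mt=g(\ga)+Mt .
\]
As $M$ is arbitrary, this proves $(iii)$.
\end{proof}

\end{document}
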